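\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\GRHe}{\ensuremath{\mathrm{GRH}_\eta}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Moments of primes in arithmetic progressions]{On the failure of the Gaussian moment conjecture for primes in arithmetic progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

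\begin{abstract}
The error terms in the prime number theorem for the reduced residue classes modulo $q$ are expected to resemble a sample from a normal distribution. Refining conjectures of Hooley, de la Bret\`eche and Fiorilli conjectured that every fixed moment of this sample is asymptotically Gaussian in the range $(\log\log x)^{1+\ve}\le q\le x^{1-\ve}$. We disprove this conjecture. For every even $n\ge4$ and every $1<\kappa<n/2$, the normalized $n$-th moment is unbounded for moduli $q\asymp(\log\log x)^{\kappa}$. This holds unconditionally, both for the classical prime counting function and for all smooth weights covered by the conjecture. Under GRH the same is true of the smoothly weighted moments of every odd order $n\ge3$. We also show that Hooley's asymptotic formula for the variance fails when $\vp(q)$ is of the size of an arbitrarily large constant times $\log\log x$. Finally, under GRH and linear independence of the zeros, we determine the large deviation rate of each moment of order $n\ge3$, including the constant. This rate indicates that the exponent $n/2$ is optimal. The main tool is a resonator built from the Perron eigenvector of a finite piece of a Cayley graph.
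\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $q\ge3$, let $\chi$ be a Dirichlet character modulo $q$, and let $(a,q)=1$. For a function $\eta:\R\to\R$ we define
$$
\psi_\eta(x,\chi)=\sum_{m\ge1}\frac{\Lambda(m)\chi(m)}{\sqrt m}\,\eta\Big(\log\frac mx\Big),\qquad
\psi_\eta(x;q,a)=\sum_{m\equiv a \bmod q}\frac{\Lambda(m)}{\sqrt m}\,\eta\Big(\log\frac mx\Big),
$$
and we write
$$
W(s)=\int_\R\eta(t)e^{(s-1/2)t}\,dt,\qquad w(\xi)=W\big(\tfrac12+i\xi\big),\qquad \alpha=\int_\R\eta(t)^2\,dt .
$$
By a \emph{weight} we mean a function of one of two kinds. The first is the classical weight $\eta_0(t)=e^{t/2}\mathbf 1_{t\le0}$, for which $\psi_{\eta_0}(x;q,a)=\psi(x;q,a)/\sqrt x$, $W(s)=1/s$ and $\alpha=1$. The second kind are the \emph{smooth weights} of \cite{BF}. These are the even differentiable functions $\eta\not\equiv0$ which, for some $\delta>0$ and all real $t$ and $\xi$, satisfy
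\begin{equation}\label{weights}
\eta(t),\,\eta'(t)\ll e^{-(1/2+\delta)|t|},\qquad 0\le w(\xi)\ll(1+|\xi|)^{-1}\big(\log(2+|\xi|)\big)^{-2-\delta}.
\end{equation}
With $\chi_0$ denoting the principal character, the normalized error terms and their moments are
\begin{align*}
\Delta(x;q,a)&=\Big(\frac{\vp(q)}{\alpha\log q}\Big)^{1/2}\Big(\psi_\eta(x;q,a)-\frac{\psi_\eta(x,\chi_0)}{\vp(q)}\Big),\\
M_n(x;q)&=\frac1{\vp(q)}\sum_{a}\Delta(x;q,a)^n .
\end{align*}
Sums over $a$ always run through the reduced residues modulo $q$. We write $\mu_n$ for the $n$-th moment of the standard normal distribution, and $\log_2$, $\log_3$ for iterated logarithms. One expects that $M_n(x;q)\to\mu_n$ when $x$ and $q$ tend to infinity together. The subject of this paper is how fast $q$ has to grow for this to be possible.\\

The case $n=2$, $\eta=\eta_0$ is Hooley's conjecture \cite{H1} on the variance of primes in progressions. Hooley \cite{H2} also predicted Gaussian higher moments, on average over large moduli. The corresponding prediction for short intervals is due to Montgomery and Soundararajan \cite{MS}. For large $q$ there are results conditional on forms of the Hardy--Littlewood conjecture \cite{FG,Le}, and Keating and Rudnick \cite{KR} proved a function field analogue of the variance asymptotics. For small $q$, a large deviation analysis led Fiorilli \cite{F} to conjecture that $M_2(x;q)\to1$ as soon as $q\ge(\log_2x)^{1+\ve}$. Some restriction of this kind is needed. Fiorilli and Martin \cite{FM} showed that $M_2(x;q)$ can be $\gg(\log_2x)/q$ for $q$ between $\log_2x/\log_3x$ and $\log_2x$. Hence the asymptotic formula fails when the modulus is a sufficiently small multiple of $\log_2x$.\\

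Higher moments for an individual modulus were studied in depth by de la Bret\`eche and Fiorilli \cite{BF}. For smooth weights and even $n$ they proved $\Omega$-results of the expected size $\mu_n+o(1)$. Under the generalized Riemann hypothesis (GRH) and linear independence of the zeros, they showed that the fluctuations of $M_n(x;q)$, as $x$ varies, are asymptotically normal and of size $\vp(q)^{-1/2}$. On this basis they conjectured that for every weight, every fixed $n$ and every $\ve>0$,
\begin{equation}\label{conj}
M_n(x;q)=\mu_n+o(1)\qquad\text{uniformly for }(\log_2x)^{1+\ve}\le q\le x^{1-\ve}.
\end{equation}
This is \cite[Conjecture 1.8]{BF} for smooth weights, and the remark following it for $\eta_0$. By H\"older's inequality, the result of Fiorilli and Martin gives large even moments for $q=o(\log_2x)$, just outside the conjectured range. Our first theorem gives counterexamples inside it.

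In the statements we use a weak form of GRH, which also appears in \cite{BF}. We say that \GRHe\ holds if every non-trivial zero $\rho$ of every $L(s,\chi)$ with $\chi$ non-principal satisfies $\re\rho=1/2$ or $W(\rho)=0$.

\begin{thm}\label{th1}
Let $\eta$ be a weight, let $n\ge3$, and let $1<\kappa<n/2$. If $n$ is odd, assume that $\eta$ is smooth and that \GRHe\ holds. Then there are arbitrarily large $x$, and moduli $q$ with $(\log_2x)^\kappa\le q\le(4\log_2x)^\kappa$, such that
$$
(-1)^nM_n(x;q)\gg_{\eta,n,\kappa}\frac{(\log_2x)^{n/2-\kappa}}{(\log_3x)^{n/2}} .
$$
\end{thm}

Thus \eqref{conj} is false, unconditionally, for every weight and every even $n\ge4$. No fixed power of $\log_2x$ in place of $(\log_2x)^{1+\ve}$ makes it true for all $n$. The hypothesis \GRHe\ is itself a consequence of the case $n=2$ of \eqref{conj}, see Lemma \ref{lem_off}. So for a smooth weight, the case $n=2$ of the conjecture is incompatible with each single case $n\ge3$.

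For the variance, we replace the small multiple of $\log_2x$ in \cite{FM} by an arbitrarily large one.

\begin{thm}\label{th2}
For every weight $\eta$ there is $c>0$ with the following property. For every $A\ge1$ there are arbitrarily large $x$, and moduli $q$ with $A\log_2x\le\vp(q)\le4A\log_2x$, such that $M_2(x;q)\ge1+c/A$.
\end{thm}

Both theorems are deduced from the following result, which applies to every large modulus.

\begin{thm}\label{th3}
Let $\eta$ be a weight, assume \GRHe, and let $n\ge3$. There is $c=c(\eta,n)>0$ such that the following holds for all sufficiently large $q$ and all $X$ with
$$
40n\log q\le\log_2X\le\vp(q).
$$
Each of the inequalities below has a solution $x$ with $\frac14\log_2X\le\log_2x\le\log_2X$:
\begin{align}
\Delta(x;q,1)&\le-c\Big(\frac{\log_2X}{\log q}\Big)^{1/2},\label{t3a}\\
(-1)^nM_n(x;q)&\ge\frac{c}{\vp(q)}\Big(\frac{\log_2X}{\log q}\Big)^{n/2}\qquad\text{(if $n$ is even or $\eta$ is smooth)},\label{t3b}\\
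M_2(x;q)&\ge1+\frac{c\log_2X}{\vp(q)}-o(1).\label{t3c}
\end{align}
Here $o(1)$ tends to zero as $q\to\infty$, uniformly in $X$.
\end{thm}

For the classical weight, \eqref{t3a} says that the class $1\bmod q$ has a deficit of order at least $(x\log_2x/\vp(q))^{1/2}$. This should be compared with the oscillation $(x\log q/\vp(q))^{1/2}$ obtained in \cite[Corollary 1.5]{BF}. For $\eta_0$ and odd $n$, inequality \eqref{t3a} gives the analogue of \eqref{t3b} for the absolute moment. We do not obtain it for the signed moment.

Our last theorem shows where the exponent $n/2$ comes from. By LI we mean the hypothesis that, for each $q$, the non-negative ordinates of the non-trivial zeros of the functions $L(s,\chi)$, $\chi\bmod q$, listed with multiplicity, are linearly independent over $\mathbb Q$.

\begin{thm}\label{th4}
Assume GRH and LI. Fix a weight $\eta$, an integer $n\ge3$ and $y>0$. As $q\to\infty$, the upper and the lower logarithmic density of $\{x\ge1:\ |M_n(x;q)-\mu_n|>y\}$ are both equal to
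$$
\exp\Big(-\big(\tfrac12+o(1)\big)\big(y\,\vp(q)\big)^{2/n}\Big).
$$
\end{thm}

Extrapolating the normal fluctuations of $M_n$ would suggest a density $e^{-c\vp(q)}$, which corresponds to a deviation shared among all residue classes. For $n\ge3$ it is much more likely that one class alone has $|\Delta(x;q,a)|\approx(y\vp(q))^{1/n}$. Heuristically, the range $x\le X$ offers about $\log X$ independent trials, so an event of density $e^{-P}$ should first occur when $\log_2X\approx P$. We therefore expect that for $n\ge2$ the correct lower restriction in \eqref{conj} is
$$
\vp(q)/(\log_2x)^{n/2}\to\infty .
$$
We do not prove that this condition is sufficient. Theorem \ref{th2} shows that it cannot be weakened for $n=2$, and \eqref{t3b} reaches it up to a factor $O((\log_3x)^{n/2})$. Since a single class has no influence on the limiting distribution function, our results do not contradict the weaker conjecture \cite[Conjecture 1.9]{BF} of convergence in distribution.\\

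The difficulty in Theorem \ref{th3} is to realize a very rare event of the random model early, without any Diophantine information on the zeros. As in \cite{BF}, we rely on positivity in the explicit formula. The closest relative of \eqref{t3a} is the $\Omega$-result for short intervals in \cite{BF2}, which is proved with moments of growing order. We use instead the resonance method \cite{S}, with non-negative coefficients as in \cite{A,BS}. Our resonator comes from the Perron eigenvector of a subgraph of a Cayley graph. We borrow this device from the proofs of the linear programming bound for binary codes by Friedman and Tillich \cite{FT} and by Navon and Samorodnitsky \cite{NS}. It applies directly to the non-linear quantity $M_n$. This matters for odd $n$, where different residue classes could cancel, and for $n=2$, where the main term has to be retained.

From now on we write $\vp=\vp(q)$ and $\sigma=(\alpha\vp\log q)^{1/2}$, so that
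\begin{equation}\label{orth}
\Delta(x;q,a)=\frac1\sigma\sum_{\chi\ne\chi_0}\overline\chi(a)\psi_\eta(x,\chi),\qquad M_2(x;q)=\frac1{\sigma^2}\sum_{\chi\ne\chi_0}|\psi_\eta(x,\chi)|^2 .
\end{equation}
Implied constants may depend on $\eta$ and $n$.

\section{The explicit formula and the distribution of zeros}\label{sec_expl}

Throughout this section we assume \GRHe, and $\chi$ is a non-principal character modulo $q$ with conductor $q_\chi$. Sums over $\gamma$ run through the ordinates of the zeros of $L(s,\chi)$ on the critical line. A zero of multiplicity $m$ is treated as $m$ different zeros. We put
$$
Z_T(u,\chi)=\sum_{|\gamma|\le T}w(\gamma)e^{i\gamma u}.
$$
Every weight satisfies $w(\xi)\ll(1+|\xi|)^{-1}$ and $w(-\xi)=\overline{w(\xi)}$. By \cite[Theorem 10.17]{MV}, the non-trivial zeros satisfy
\begin{equation}\label{local}
\#\{\rho:\ t\le\operatorname{Im}\rho\le t+1\}\ll\log\big(q(|t|+2)\big).
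\end{equation}
We will also use the Fej\'er kernel
\begin{equation}\label{fejer}
K(s)=\frac1{8\pi}\Big(\frac{\sin(s/8)}{s/8}\Big)^2,\qquad\int_\R K(s)e^{i\xi s}\,ds=(1-4|\xi|)_+ .
\end{equation}

\begin{lem}[Explicit formula]\label{lem_expl}
\textup{(a)} Let $V\ge1$, and let $T$ be sufficiently large in terms of $\eta$, $q$ and $V$. Then for $1\le u\le V$ we have
$$
\psi_\eta(e^u,\chi)=-Z_T(u,\chi)+O\big(e^{-u/2}(u+\log q)^2\big),\qquad\psi_\eta(e^u,\chi)\ll(u+\log q)^2 .
$$
\textup{(b)} For $p\ge2$, $1\le S\le T$ and $v\in\R$ we have
$$
\|Z_T(\cdot,\chi)\|_{L^p[v,v+1]}\ll_p\log q,\qquad\|Z_T(\cdot,\chi)-Z_S(\cdot,\chi)\|_{L^2[v,v+1]}\ll S^{-1/2}\log(qS).
$$
\end{lem}

\begin{proof}
For smooth $\eta$ and $u\ge0$, \cite[Lemma 2.2]{BF} states that
$$
\psi_\eta(e^u,\chi)=-\sum_\rho W(\rho)e^{(\rho-1/2)u}+O(e^{-u/2}\log q),
$$
where $\rho$ runs through the non-trivial zeros. By \GRHe\ only zeros on the critical line contribute, and $\sum_\gamma w(\gamma)\ll\log q$ by \eqref{weights} and \eqref{local}. This gives (a). For $\eta_0$, the hypothesis \GRHe\ is GRH for non-principal characters. The truncated explicit formula \cite[Theorem 12.10]{MV} then yields, for $x,T\ge2$,
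$$
\psi(x,\chi)=-\sum_{|\gamma|\le T}\frac{x^{1/2+i\gamma}}{1/2+i\gamma}+O\Big((\log qx)^2+\frac{x(\log qxT)^2}{T}\Big).
$$
Taking $T$ large gives the first claim of (a), and taking $T=x$ gives the second.

For (b), let $B(u)$ be the sum of $w(\gamma)e^{i\gamma u}$ over any set of zeros with $S<|\gamma|\le2S$. By \eqref{local} we have $B(u)\ll\log(qS)$. By \eqref{local} and \eqref{fejer},
$$
\int_v^{v+1}|B|^2\ll\int_\R K(u-v)|B(u)|^2\,du\le\sum_{\substack{S<|\gamma|,|\gamma'|\le2S\\|\gamma-\gamma'|\le1/4}}|w(\gamma)w(\gamma')|\ll\frac{(\log qS)^2}{S}.
$$
Hence $\|B\|_{L^p[v,v+1]}\ll S^{-1/p}\log(qS)$. Both claims follow by summing over dyadic ranges, since the zeros with $|\gamma|\le1$ contribute $O(\log q)$.
\end{proof}

The next lemma is well known under GRH. We give a proof which needs only \GRHe.

\begin{lem}[Equidistribution of zeros]\label{lem_zeros}
Let $g:\R\to\R$ be fixed and piecewise continuous, with $g(t)\ll(1+|t|)^{-2}$. As $q\to\infty$ we have, uniformly in $\chi\ne\chi_0$,
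$$
\sum_\gamma g(\gamma)=\frac{\log q_\chi}{2\pi}\int_\R g(t)\,dt+o(\log q).
$$
\end{lem}

\begin{proof}
Consider any sequence of characters with $q\to\infty$. By \eqref{local} we can pass to a subsequence along which $\log q_\chi/\log q$ tends to some $\beta\in[0,1]$, and the measures $(\log q)^{-1}\sum_\rho\delta_\rho$ converge vaguely to a measure $\nu$. Here $\rho$ runs through all non-trivial zeros. For fixed $s$ with $\re s>1$, the Hadamard product \cite[Corollary 10.18]{MV} gives $\sum_\rho\re\frac1{s-\rho}=\frac12\log q_\chi+O_s(1)$. The tails of this sum are controlled by \eqref{local}, so
$$
P(s):=\int\re\frac1{s-\rho}\,d\nu(\rho)=\frac\beta2\qquad(\re s>1).
$$
Let $\mathcal E$ be the set of zeros of $W$ with $0\le\re s\le1$ and $\re s\ne1/2$. It is empty for $\eta_0$. For smooth $\eta$ it is locally finite, because $W$ is analytic and not identically zero in a wider strip. By \GRHe, the measure $\nu$ is supported on the union of $\mathcal E$ and the critical line.

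Thus $P$ is harmonic on the connected set $\{\re s>1/2\}\setminus\mathcal E$, and so it equals $\beta/2$ there. An atom of $\nu$ to the right of the critical line would make $P$ unbounded. By the symmetry $\rho\mapsto1-\overline\rho$ there is no atom to the left either, so $\nu(\mathcal E)=0$. Now $P/\pi$ is the Poisson integral of $\nu$, and therefore $\nu$ is $\beta/(2\pi)$ times Lebesgue measure on the critical line. Together with \eqref{local}, this proves the assertion along the subsequence. Since the original sequence was arbitrary, the lemma follows.
\end{proof}

At most $Q\tau(q)$ characters modulo $q$ have conductor at most $Q$, where $\tau$ is the divisor function. So for every fixed $\ve>0$, all but $o(\vp)$ characters have $q_\chi\ge q^{1-\ve}$. Put $b_\chi=\sum_\gamma|w(\gamma)|^2$. Since $\int|w|^2=2\pi\alpha$, Lemma \ref{lem_zeros} gives
\begin{equation}\label{bchi}
\max_{\chi\ne\chi_0}b_\chi\le(1+o(1))\,\alpha\log q,\qquad\sum_{\chi\ne\chi_0}b_\chi=(1+o(1))\,\sigma^2 .
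\end{equation}

\section{Large values of exponential sums and eigenvalues of Cayley graphs}

This section contains no arithmetic. Let $\cM$ and $\cB$ be finite non-empty subsets of $\Z^N$ with $\cM=-\cM$ and $0\notin\cM$. We join $b,b'\in\cB$ by an edge if $b-b'\in\cM$, and we denote the largest eigenvalue of the adjacency matrix by $\lambda(\cM,\cB)$. The following lemma turns this eigenvalue into a large value of an exponential sum, whatever linear relations hold among the frequencies.

\begin{lem}[Resonance lemma]\label{lem_res}
There is an absolute constant $C_0$ with the following property. Let
$$
H(u)=\sum_jh_je^{i\xi_ju}
$$
be a finite sum which is real for all real $u$, and whose frequencies $\xi_j$ are real but not necessarily distinct. Let $\bg\in\R^N$, $h>0$, $D>0$ and $\lambda=\lambda(\cM,\cB)$. Suppose that
\begin{itemize}
\item[(i)] $|\arg h_j|\le1/2$ whenever $h_j\ne0$ and $|\xi_j|\le1/4$;
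\item[(ii)] there is an injective map $m\mapsto j(m)$ on $\cM$ such that $\xi_{j(m)}=m\cdot\bg\in[-\frac18,\frac18]$ and $|h_{j(m)}|\ge h$;
\item[(iii)] $\int_v^{v+1}|H(u)|\,du\le D$ for all $v\in\R$.
\end{itemize}
If $U\ge C_0$ and $h\lambda U^{1/4}\ge C_0D|\cB|$, then $H(u)\ge h\lambda/16$ for some $u\in[U^{1/2},U^2]$.
\end{lem}

\begin{proof}
By the Perron--Frobenius theorem, $\lambda$ has an eigenvector $(f_b)_{b\in\cB}$ with $f_b\ge0$ and $\sum f_b^2=1$. For $u>0$ we set
$$
f(u)=\sum_{b\in\cB}f_be^{i(b\cdot\bg)u},\qquad\Phi(u)=\frac{e^{-u/U}}{\sqrt{\pi Uu}} .
$$
Then $|f|^2\le|\cB|$. The function $\Phi$ is a probability density on $(0,\infty)$, and its characteristic function $(1-iU\xi)^{-1/2}$ takes values in the sector $|\arg z|\le\pi/4$. Consequently, for every real $\xi$,
$$
I(\xi):=\int_0^\infty e^{i\xi u}|f(u)|^2\Phi(u)\,du=\sum_{b,b'\in\cB}f_bf_{b'}\big(1-iU(\xi+(b-b')\cdot\bg)\big)^{-1/2}
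$$
lies in the same sector. The number $I(0)$ is real, and the terms with $b=b'$ show that $I(0)\ge1$.

Next, we have
$$
\Big(\sum_{m\in\cM}e^{i(m\cdot\bg)u}\Big)f(u)=\sum_{d\in\cB+\cM}\Big(\sum_{\substack{b\in\cB\\d-b\in\cM}}f_b\Big)e^{i(d\cdot\bg)u}.
$$
The inner sum equals $\lambda f_d$ if $d\in\cB$, and is non-negative otherwise. So the right-hand side is $\lambda f(u)$ plus an exponential sum with non-negative coefficients. We multiply by $\overline{f(u)}\,\Phi(u)$, integrate, and take real parts. This gives
\begin{equation}\label{perron}
\sum_{m\in\cM}\re I(m\cdot\bg)\ge\lambda I(0).
\end{equation}

By \eqref{fejer},
$$
\Sigma:=\int_0^\infty\!\!\int_\R H(u+s)K(s)|f(u)|^2\Phi(u)\,ds\,du=\sum_j(1-4|\xi_j|)_+\,\re\big(h_jI(\xi_j)\big).
$$
Since $\cos(\frac12+\frac\pi4)>\frac14$, assumption (i) implies that $\re(h_jI(\xi_j))\ge\frac14|h_j||I(\xi_j)|$ whenever $|\xi_j|\le1/4$. All terms of $\Sigma$ are therefore non-negative. Keeping those with $j=j(m)$, and using (ii) and \eqref{perron}, we obtain
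$$
\Sigma\ge\tfrac18h\lambda I(0).
$$

It remains to localize. If $u+s\notin[U^{1/2},U^2]$, then $u\notin[2U^{1/2},U^2/2]$ or $|s|>U^{1/2}$. The set of such $u$ has $\Phi$-measure $O(U^{-1/4})$. By (iii) and $K(s)\ll(1+s^2)^{-1}$ we have, uniformly in $u$,
$$
\int_\R|H(u+s)|K(s)\,ds\ll D,\qquad\int_{|s|>U^{1/2}}|H(u+s)|K(s)\,ds\ll DU^{-1/2}.
$$
So the pairs with $u+s\notin[U^{1/2},U^2]$ contribute $O(D|\cB|U^{-1/4})$ to $\Sigma$. If $C_0$ is large enough, this is at most $h\lambda/16\le h\lambda I(0)/16$ in absolute value. The remaining pairs thus contribute at least $h\lambda I(0)/16>0$. Their total mass with respect to $K(s)|f(u)|^2\Phi(u)\,ds\,du$ is at most $I(0)$, and the lemma follows.
\end{proof}

We need two families of graphs. Subsets of $\{1,\dots,N\}$ are identified with their indicator vectors in $\Z^N$, and $e_1,\dots,e_N$ denotes the standard basis.

\begin{lem}[Eigenvalue bounds]\label{lem_eig}
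\textup{(a)} Let $1\le r\le k\le N/2$, and let $\cA$ be a non-empty family of $r$-element subsets of $\{1,\dots,N\}$. Let $\cM=\cA\cup(-\cA)$, and let $\cB$ consist of all subsets with $k$ or $k-r$ elements. Then $|\cB|\le2N^k$ and
$$
\lambda(\cM,\cB)\ge\frac{|\cA|}{\binom Nr}\Big(\frac{kN}{2r^2}\Big)^{r/2}.
$$
\textup{(b)} If $\cM=-\cM$ consists of vectors $e_i-e_j$ with $i\ne j$, and $\cB=\{0,1\}^N$, then $\lambda(\cM,\cB)\ge|\cM|/4$.
\end{lem}

\begin{proof}
In (a) the graph is bipartite, with parts of sizes $\binom Nk$ and $\binom N{k-r}$ and with $|\cA|\binom{N-r}{k-r}$ edges. We take the Rayleigh quotient of the positive vector which is constant on each part and has norm $1$ on each part. This gives
$$
\lambda(\cM,\cB)\ge\frac{|\cA|\binom{N-r}{k-r}}{\sqrt{\binom Nk\binom N{k-r}}}=\frac{|\cA|}{\binom Nr}\sqrt{\binom kr\binom{N-k+r}r},
$$
because $\binom Nr\binom{N-r}{k-r}=\binom Nk\binom kr=\binom N{k-r}\binom{N-k+r}r$. Now use $\binom mr\ge(m/r)^r$.

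In (b), each $m\in\cM$ satisfies $b+m\in\cB$ for exactly one quarter of all $b\in\cB$. So the average degree is $|\cM|/4$, and this is a lower bound for the largest eigenvalue.
\end{proof}

\section{Large values for every modulus. Proof of Theorem \ref{th3}}

Let $q$ be large, and put $\cL=\log_2X$ and $U=e^{\cL/2}$. The range of $x$ in the theorem corresponds to $u=\log x\in[U^{1/2},U^2]$. In this range $u\ge q$.

We choose $T\ge1$ so large that Lemma \ref{lem_expl}(a) applies with $V=U^2$, and so large that
\begin{equation}\label{diag}
d_T:=\frac1{\sigma^2}\sum_{\chi\ne\chi_0}\sum_{|\gamma|\le T}|w(\gamma)|^2=1+o(1),
\end{equation}
which is possible by \eqref{bchi}. Let
$$
F_a(u)=\frac1\sigma\sum_{\chi\ne\chi_0}\overline\chi(a)Z_T(u,\chi).
$$
This function is real, by the symmetry $(\chi,\gamma)\mapsto(\overline\chi,-\gamma)$ of the zeros. For $u\in[U^{1/2},U^2]$, Lemma \ref{lem_expl}(a) and \eqref{orth} give $\Delta(e^u;q,a)=-F_a(u)+O(u^3e^{-u/2})$ and $\Delta(e^u;q,a)\ll u^3$. Therefore
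\begin{equation}\label{approx}
\big(-\Delta(e^u;q,a)\big)^r=F_a(u)^r+O(e^{-q/3})\qquad(1\le r\le n,\ U^{1/2}\le u\le U^2).
\end{equation}
By Lemma \ref{lem_expl}(b) we also have
\begin{equation}\label{Dbound}
\int_v^{v+1}|F_a(u)|^r\,du\ll q^n\qquad(1\le r\le n,\ v\in\R).
\end{equation}

Next we select the zeros which enter the resonator. Since $w$ is real-analytic and not identically zero, there are an interval $J\subset(0,\frac1{8n}]$ of positive length and a number $w_0>0$, both independent of $q$, such that $|w|\ge w_0$ on $J$. Let $\cX$ be the set of characters modulo $q$ with $q_\chi\ge\sqrt q$, so that $|\cX|=(1-o(1))\vp$. By Lemma \ref{lem_zeros}, for each $\chi\in\cX$ we can select
$$
\ell=\Big\lfloor\frac{|J|\log q}{8\pi}\Big\rfloor
$$
zeros of $L(s,\chi)$ on the critical line with ordinates in $J$. We list the selected pairs as $(\chi_i,\gamma_i)$, $1\le i\le N$, character by character, and put $\bg=(\gamma_1,\dots,\gamma_N)$. Then $N=\ell|\cX|\asymp\sigma^2$ and $N\le q^2$. Finally, let
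$$
k=\Big\lfloor\frac{\cL}{40\log q}\Big\rfloor .
$$
The assumptions on $X$ imply that $n\le k\le N/2$ and $2N^k\le2e^{\cL/20}\le e^{\cL/16}$.

We will apply Lemma \ref{lem_res} three times. Each time (iii) holds with $D\ll q^n$ by \eqref{Dbound}, and we will have $|\cB|\le e^{\cL/16}$ and $h\lambda\gg1/q$. The size condition of that lemma is then satisfied for large $q$, because
$$
U^{1/4}/|\cB|\ge e^{\cL/16}\ge q^{5n/2}.
$$
Also, the error term in \eqref{approx} is negligible compared with $h\lambda$.

\begin{proof}[Proof of \eqref{t3a}]
Take $H=F_1$. Its terms have frequencies $\gamma$ and coefficients $w(\gamma)/\sigma$. For smooth $\eta$ the coefficients are non-negative. For $\eta_0$ we have $\arg w(\gamma)=-\arctan(2\gamma)$. So (i) holds in both cases.

We use Lemma \ref{lem_eig}(a) with $r=1$ and with $\cA$ the family of all singletons. To $e_i$ we assign the term of $(\chi_i,\gamma_i)$, and to $-e_i$ the term of $(\overline{\chi_i},-\gamma_i)$. This is injective since all $\gamma_i$ are positive, so (ii) holds with $h=w_0/\sigma$. We obtain
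$$
h\lambda\ge\frac{w_0}\sigma\sqrt{kN/2}\gg\sqrt k .
$$
Now \eqref{t3a} follows from Lemma \ref{lem_res} and \eqref{approx}.
\end{proof}

\begin{proof}[Proof of \eqref{t3b}]
For even $n$ this follows from \eqref{t3a}, since $M_n(x;q)\ge\Delta(x;q,1)^n/\vp$. So let $\eta$ be smooth. By orthogonality of characters,
$$
H(u):=\frac1\vp\sum_aF_a(u)^n=\frac1{\sigma^n}\sum w(\gamma^{(1)})\cdots w(\gamma^{(n)})\,e^{i(\gamma^{(1)}+\dots+\gamma^{(n)})u}.
$$
The last sum runs through all $n$-tuples of pairs $(\chi^{(j)},\gamma^{(j)})$ with $\chi^{(j)}\ne\chi_0$, $|\gamma^{(j)}|\le T$ and $\chi^{(1)}\cdots\chi^{(n)}=\chi_0$. All coefficients are non-negative, so (i) holds.

Let $\cA$ be the family of all $n$-element sets $E\subset\{1,\dots,N\}$ with $\prod_{i\in E}\chi_i=\chi_0$. To $E$ we assign the tuple $(\chi_i,\gamma_i)_{i\in E}$, and to $-E$ the tuple $(\overline{\chi_i},-\gamma_i)_{i\in E}$, both in increasing order of $i$. By the choice of $J$, condition (ii) holds with $h=(w_0/\sigma)^n$.

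There are $\vp^{n-1}$ tuples of $n$ characters with product $\chi_0$. At most $n\vp^{n-2}(\vp-|\cX|)\le\vp^{n-1}/2$ of them have an entry outside $\cX$. Each of the others arises from at least $(\ell-n)^n$ tuples of distinct indices in $\{1,\dots,N\}$. Hence
$$
\frac{|\cA|}{\binom Nn}\ge\frac{n!\,|\cA|}{N^n}\ge\frac{\vp^{n-1}(\ell-n)^n}{2(\ell\vp)^n}\gg\frac1\vp .
$$
Lemma \ref{lem_eig}(a) with $r=n$ gives $h\lambda\gg k^{n/2}/\vp$. Now \eqref{t3b} follows from Lemma \ref{lem_res} and \eqref{approx}.
\end{proof}

\begin{proof}[Proof of \eqref{t3c}]
Here we remove the diagonal before applying Lemma \ref{lem_res}, so that the constant lost in that lemma does not affect the main term. By Parseval's identity,
$$
H(u):=\frac1\vp\sum_aF_a(u)^2-d_T=\frac1{\sigma^2}\sum_{\chi\ne\chi_0}\ \sideset{}{'}\sum_{|\gamma|,|\gamma'|\le T}w(\gamma)\overline{w(\gamma')}\,e^{i(\gamma-\gamma')u}.
$$
The dash restricts the sum to ordered pairs of different zeros of $L(s,\chi)$, in the sense of Section \ref{sec_expl}. Condition (i) is clear for smooth weights. For $\eta_0$ it follows from $|\arctan(2\gamma)-\arctan(2\gamma')|\le2|\gamma-\gamma'|$.

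As in \cite{FM}, we work with only some of the characters. Let $R=\lfloor\cL/(16\ell)\rfloor$, so that $1\le R\le|\cX|$. We keep the first $R\ell$ selected zeros, which belong to $R$ characters. Let $\cB=\{0,1\}^{R\ell}$, so that $|\cB|\le e^{\cL/16}$. Let $\cM$ consist of all $e_i-e_j$ with $i,j\le R\ell$, $i\ne j$ and $\chi_i=\chi_j$. Assigning to $e_i-e_j$ the pair $(\gamma_i,\gamma_j)$ of zeros of $L(s,\chi_i)$, we see that (ii) holds with $h=w_0^2/\sigma^2$. By Lemma \ref{lem_eig}(b),
$$
h\lambda\ge\frac{w_0^2R\ell(\ell-1)}{4\sigma^2}\gg\frac{\cL}{\vp}.
$$
Now \eqref{t3c} follows from Lemma \ref{lem_res}, \eqref{diag} and \eqref{approx}. This completes the proof of Theorem \ref{th3}.
\end{proof}

\section{Zeros off the critical line. Proof of Theorems \ref{th1} and \ref{th2}}

If \GRHe\ fails, then the even moments are far larger than we need. This step is standard, and versions of it appear in \cite{BF,FM}.

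\begin{lem}\label{lem_off}
Suppose that \GRHe\ is false. Then there are $q_1\ge3$, $\theta>0$ and arbitrarily large $x$ such that $M_n(x;q)\ge x^\theta$ for all even $n\ge2$ and all multiples $q\le\log x$ of $q_1$.
\end{lem}

\begin{proof}
There are a primitive character $\chi^*$, of some modulus $q_1\ge3$, and a non-trivial zero $\rho$ of $L(s,\chi^*)$ with $\re\rho\ne1/2$ and $W(\rho)\ne0$. For smooth $\eta$ we have $W(1-\overline s)=\overline{W(s)}$, and for $\eta_0$ the function $W$ has no zeros. So we may assume that $\re\rho>1/2$. Fix $0<\theta<\re\rho-1/2$.

Let $\delta$ be as in \eqref{weights}, or $\delta=1$ for $\eta_0$. For $1<\re s<1+\delta$, termwise integration gives
$$
\int_0^\infty\psi_\eta(x,\chi^*)\,x^{1/2-s}\,\frac{dx}x=-\frac{L'}{L}(s,\chi^*)\,W(s).
$$
For $x\le1$ we have $\psi_\eta(x,\chi^*)\ll x^{1/2+\delta}$. If $|\psi_\eta(x,\chi^*)|\le x^\theta$ held for all large $x$, then the integral would be analytic for $1/2+\theta<\re s<1+\delta$. But the right-hand side has a pole at $\rho$. Hence $|\psi_\eta(x,\chi^*)|>x^\theta$ for arbitrarily large $x$.

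Take such an $x$, let $q\le\log x$ be a multiple of $q_1$, and let $\chi$ be the character modulo $q$ induced by $\chi^*$. Since $\eta$ is bounded, $\psi_\eta(x,\chi)=\psi_\eta(x,\chi^*)+O(\log q)$. If $x$ is large, then \eqref{orth} gives $M_2(x;q)\ge x^{2\theta}/(2\sigma^2)\ge x^\theta$. Finally, $M_n\ge M_2^{n/2}$ for even $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Suppose that \GRHe\ holds. For a large prime $q$, define $X$ by $\log_2X=q^{1/\kappa}$. Theorem \ref{th3} applies, and the solution $x$ of \eqref{t3b} satisfies $(\log_2x)^\kappa\le q\le(4\log_2x)^\kappa$. In particular $\log q\asymp\log_3x$, so \eqref{t3b} is the required bound.

If \GRHe\ is false, then $n$ is even by assumption. We take $x$ from Lemma \ref{lem_off}, and let $q$ be the least multiple of $q_1$ exceeding $(\log_2x)^\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
If \GRHe\ holds, we apply Theorem \ref{th3} with $n=3$, any large $q$, and $\log_2X=\vp(q)/A$. Then \eqref{t3c} gives the assertion, with half the constant $c$ of that theorem.

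If \GRHe\ is false, we take $x$ from Lemma \ref{lem_off} and put $q=q_1p$. Here $p\nmid q_1$ is a prime with $A\log_2x\le\vp(q_1)(p-1)\le4A\log_2x$, which exists for large $x$ by Bertrand's postulate.
\end{proof}

\section{Large deviations in the random model. Proof of Theorem \ref{th4}}

We now assume GRH and LI, and all asymptotic notation refers to $q\to\infty$. Let $z_{\chi,\gamma}$, for $\chi\ne\chi_0$ and $\gamma>0$, be independent random variables which are uniformly distributed on the unit circle. Define $Y=(Y_a)_a\in\R^{\vp}$ by
$$
Y_a=\frac2\sigma\re\sum_{\chi\ne\chi_0}\overline\chi(a)\sum_{\gamma>0}|w(\gamma)|\,z_{\chi,\gamma}.
$$
As in Rubinstein and Sarnak \cite{RS}, the vector $(\Delta(e^u;q,a))_a$, with $u$ uniform in $[1,V]$, converges in distribution to $Y$ as $V\to\infty$. Indeed, LI excludes $\gamma=0$, the Kronecker--Weyl theorem handles the zeros with $|\gamma|\le S$, and by Lemma \ref{lem_expl} the limiting mean square of the remainder tends to zero as $S\to\infty$.

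Put $\mathbf M=\vp^{-1}\sum_aY_a^n$. By the portmanteau theorem, both densities in Theorem \ref{th4} lie between $\p(|\mathbf M-\mu_n|>y)$ and $\p(|\mathbf M-\mu_n|\ge y)$. It remains to estimate these probabilities.

\begin{lem}[Moment generating functions]\label{lem_mgf}
\textup{(a)} Uniformly for $v\in\R^\vp$ we have
$$
\Var\langle v,Y\rangle\le(1+o(1))|v|^2,\qquad\E e^{\langle v,Y\rangle}\le e^{(1/2+o(1))|v|^2}.
$$
\textup{(b)} All $Y_a$ have the same distribution, and $\E Y_1^r\to\mu_r$ for each fixed $r$. If $t\to\infty$ and $t=o(\sigma)$, then $\p(Y_1\ge t)=e^{-(1/2+o(1))t^2}$.
\end{lem}

\begin{proof}
Let $\widehat v(\chi)=\sum_av_a\overline\chi(a)$. Then $|\widehat v(\chi)|=|\widehat v(\overline\chi)|$ and $\sum_\chi|\widehat v(\chi)|^2=\vp|v|^2$. Pairing $\chi$ with $\overline\chi$ and using \eqref{bchi}, we get
\begin{equation}\label{var}
\Var\langle v,Y\rangle=\frac2{\sigma^2}\sum_{\chi\ne\chi_0}|\widehat v(\chi)|^2\sum_{\gamma>0}|w(\gamma)|^2=\frac1{\sigma^2}\sum_{\chi\ne\chi_0}|\widehat v(\chi)|^2b_\chi\le(1+o(1))|v|^2 .
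\end{equation}
For $z$ uniform on the circle and real $s$ we have
$$
\E e^{s\re z}=\sum_{j\ge0}\frac{(s^2/4)^j}{j!^2}\le e^{s^2/4},\qquad\log\E e^{s\re z}=\frac{s^2}4+O(s^4).
$$
The first relation gives $\E e^{\langle v,Y\rangle}\le\exp(\frac12\Var\langle v,Y\rangle)$, which proves (a).

The distribution of $Y_a$ does not depend on $a$, by rotation invariance. The second relation, \eqref{bchi} and the boundedness of $w$ give
$$
\log\E e^{sY_1}=\big(\tfrac12+o(1)\big)s^2+O(s^4/\sigma^2)
$$
uniformly for real $s$. For fixed $s$ this yields the convergence of the moments. For $t$ as in (b), it shows that $t^{-2}\log\E e^{stY_1}\to s^2/2$ for each fixed $s$. The tail estimate follows from the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ}, applied to $Y_1/t$ with speed $t^2$.
\end{proof}

We split $\mathbf M$ into a part coming from moderate coordinates and a part coming from large ones. Let $L=\log q$, and define
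$$
g_+(t)=\begin{cases}0,&t\le0,\\t^n,&0\le t\le L,\\L^n+nL^{n-1}(t-L),&t\ge L,\end{cases}\qquad g(t)=g_+(t)+(-1)^ng_+(-t).
$$
The function $g_+$ is convex, with Lipschitz constant $nL^{n-1}$. The difference $t^n-g(t)$ vanishes for $|t|\le L$, is non-decreasing for $t\ge0$, and is at most $|t|^n$ in absolute value. We put
$$
G=\frac1\vp\sum_ag(Y_a),\qquad Q=\Big(\sum_{a:\,|Y_a|>L}Y_a^2\Big)^{1/2},
$$
so that
\begin{equation}\label{split}
|\mathbf M-G|\le Q^n/\vp .
\end{equation}

\begin{lem}[Moderate and large coordinates]\label{lem_split}
\textup{(a)} For fixed $\ve>0$ and large $q$ we have
$$
\p(|G-\mu_n|>\ve)\le\exp(-\vp/L^{2n}).
$$
\textup{(b)} If $t\asymp\vp^{1/n}$, then $\p(Q\ge t)\le e^{-(1/2+o(1))t^2}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem_mgf}(b) we have $|\E G-\E Y_1^n|\le L^{-n}\E Y_1^{2n}\to0$, so $\E G\to\mu_n$. The adjoint of the real-linear map $(z_{\chi,\gamma})\mapsto Y$ sends $v$ to a vector of squared norm $2\Var\langle v,Y\rangle$. By \eqref{var}, this map has norm at most $2$ from $\ell^2$ to $\R^\vp$. Hence the two averages $\vp^{-1}\sum_ag_+(\pm Y_a)$ are convex functions of $(z_{\chi,\gamma})$, with Lipschitz constant at most $2nL^{n-1}\vp^{-1/2}$.

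Talagrand's inequality \cite[Theorem 2.1.13]{T} states that a convex $1$-Lipschitz function $\Psi$ of finitely many independent complex random variables of modulus at most $1$ satisfies $\p(|\Psi-\E\Psi|\ge s)\le Ce^{-cs^2}$, with absolute constants $C,c>0$. We apply it after truncating the series for $Y$, and then remove the truncation by convergence in $L^2$. This gives $\p(|G-\E G|>\ve/2)\ll\exp(-c'\ve^2\vp/L^{2n-2})$ with $c'=c'(n)>0$, and (a) follows.

For (b), let $r=\lceil t^2/L^2\rceil$. If $Q\ge t$, then some $r$ coordinates of $Y$ have sum of squares at least $t^2$. Indeed, if at least $r$ coordinates exceed $L$ in absolute value, we take $r$ of them; otherwise we take all of them and add arbitrary further coordinates.

Fix $0<\ve<1$. For each set of $r$ coordinates, choose an $\ve$-net of the corresponding unit sphere with at most $(3/\ve)^r$ points. If $Q\ge t$, then $\langle v,Y\rangle\ge(1-\ve)t$ for a point $v$ of one of these nets. By Lemma \ref{lem_mgf}(a) and Markov's inequality,
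$$
\p(Q\ge t)\le(3\vp/\ve)^r\exp\big(-(\tfrac12+o(1))(1-\ve)^2t^2\big).
$$
Since $r\log(3\vp/\ve)\ll_\ve t^2/L+L=o(t^2)$, and $\ve$ is arbitrary, this proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th4}]
Fix $0<\ve<\min(1,y)$. Since $n\ge3$, we have $\vp^{2/n}=o(\vp/L^{2n})$. So the probability in Lemma \ref{lem_split}(a) is negligible in what follows.

If $|\mathbf M-\mu_n|\ge y$, then by \eqref{split} either $|G-\mu_n|>\ve$ or $Q^n\ge(y-\ve)\vp$. Thus Lemma \ref{lem_split} gives
$$
\p(|\mathbf M-\mu_n|\ge y)\le\exp\Big(-\big(\tfrac12+o(1)\big)\big((y-\ve)\vp\big)^{2/n}\Big).
$$

For the lower bound, define $t>0$ by $(1-\ve)t^n=(y+2\ve)\vp$, and consider the event
$$
Y_1\ge t,\qquad Q^2\le(1+\ve)t^2,\qquad|G-\mu_n|\le\ve .
$$
By Lemma \ref{lem_mgf}(b), the first condition has probability $e^{-(1/2+o(1))t^2}$. By Lemma \ref{lem_split}, the other two fail with probability at most $e^{-((1+\ve)/2+o(1))t^2}$. So the event has probability $e^{-(1/2+o(1))t^2}$.

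On this event, the coordinates $Y_a$ with $a\ne1$ and $|Y_a|>L$ have sum of squares at most $\ve t^2$. Also $g(t)\le nL^{n-1}t=o(\vp)$. Therefore, for large $q$,
$$
\mathbf M-\mu_n\ge-\ve+\frac{t^n-g(t)-\ve^{n/2}t^n}{\vp}\ge y+\ve-o(1)>y .
$$
It follows that
$$
\p(|\mathbf M-\mu_n|>y)\ge\exp\Big(-\big(\tfrac12+o(1)\big)\Big(\frac{y+2\ve}{1-\ve}\,\vp\Big)^{2/n}\Big).
$$
Letting $\ve\to0$ in both estimates proves the theorem.
\end{proof}

\end{document}
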